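\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{The contact process with dynamical range:\\ exact moment condition and critical rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the contact process with dynamical range of Gomes and de Lima, each vertex of $\Z^d$ can infect the vertices within a random distance, which is resampled at Poisson times from a distribution $N$. We prove that the critical infection rate $\lambda_c$ is positive if and only if $E[N^d]<\infty$. We also show that $m\lambda_c\to1$ as the mean number $m$ of vertices within range tends to infinity, uniformly over the distribution of $N$. Without resampling, the moment criterion fails in every dimension. For the companion oriented percolation model, we prove that the critical curve vanishes exactly when $EN=\infty$, and we find the critical tail constant on the line.
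\end{abstract}

\bigskip
\noindent{\footnotesize Keywords: contact process; long-range percolation; dynamical environment; truncation\\
MSC numbers: 60K35, 82B43}

\section{Introduction}

\subsection{Models and Results}

\noindent Let $d\geq1$. Write $o$ for the origin of $\Z^d$, $|\cdot|$ for the $\ell_1$ norm, and $B(x,r)=\{y\in\Z^d:|y-x|\leq r\}$. The Contact Process with Dynamical Range (CPDR), introduced in \cite{GL}, depends on an infection rate $\lambda>0$, an update rate $v>0$ and a random variable $N$ with values in $\Z_+$. It is built from the following independent objects:
\begin{itemize}
\item for each vertex $x$, a Poisson process $\R_x$ of rate $1$, the \emph{recovery times};
\item for each ordered pair $x\neq y$, a Poisson process $\I_{x,y}$ of rate $\lambda$, the \emph{infection times};
\item for each $x$, a Poisson process $\T_x$ of rate $v$, the \emph{update times}, together with independent copies of $N$, one drawn at time $0$ and one at each update time.
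\end{itemize}
The \emph{range} $r_x(t)$ is the last copy of $N$ drawn at $x$ up to time $t$. An \emph{infection path} moves forward in time, makes finitely many jumps, and never meets a recovery time of the vertex it occupies. It may jump from $x$ to $y$ at time $t$ if $t\in\I_{x,y}$ and $|x-y|\leq r_x(t)$. Let $\zeta_t$ be the set of vertices $y$ with an infection path from $(o,0)$ to $(y,t)$. The process \emph{survives} if $P(\zeta_t\neq\emptyset,\ \forall t\geq0)>0$, and $\lambda_c$ is the infimum of the values of $\lambda$ for which it survives.

In \cite{GL} one has $v=1$, and the two orientations of a bond share their infection times. The second convention does not affect the law of $(\zeta_t)$. Indeed, for bounded $N$ the two constructions have the same transition rates, and in general $\zeta_t$ is the increasing union over $K$ of the processes with range $N\wedge K$.

Throughout, we set
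\begin{equation}
g(r)=P(N\geq r),\qquad m=\sum_{x\neq o}g(|x|)=E|B(o,N)|-1 .
\end{equation}
Thus $m<\infty$ if and only if $E[N^d]<\infty$. Gomes and de Lima proved that $\lambda_c\geq 1/(2E[(2N+1)^d])$, and that $\lambda_c=0$ if $\limsup_n nP(N^d\geq n)>0$ \cite[Theorems 1.1 and 1.2]{GL}. These results leave out tails such as $P(N^d\geq n)\sim 1/(n\log n)$. Our first three theorems cover all distributions.

\begin{theorem}\label{t:lower}
For every $N$, we have $\lambda_c\geq 1/(m+v^{-1})$.
\end{theorem}

\begin{theorem}\label{t:infinite}
If $E[N^d]=\infty$, then $\lambda_c=0$. Moreover, for each $\lambda>0$ there is $K<\infty$ such that the CPDR with range $N\wedge K$ survives.
\end{theorem}

\begin{theorem}\label{t:upper}
For each $\eta>0$ there is $m_0=m_0(d,v,\eta)$ such that $\lambda_c\leq(1+\eta)/m$ for every $N$ with $m_0\leq m<\infty$.
\end{theorem}

In summary,
\[
\lambda_c>0\iff E[N^d]<\infty,\qquad\text{and}\qquad \lambda_c=\frac{1+o(1)}{m}\quad\text{as }m\to\infty,
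\]
where the error is uniform in the law of $N$. No regularity of the tail is assumed. In particular, when $E[N^d]=\infty$, the critical rate for the range $N\wedge K$ is asymptotic to $1/E|B(o,N\wedge K)|$ as $K\to\infty$. We do not determine the order of the error term.

The authors of \cite{GL} expected that their tail condition would not force $\lambda_c=0$ in the static model $v=0$. The next result confirms this. It also shows that Theorem~\ref{t:infinite} needs the updates, since equality in its hypothesis gives $\limsup_n nP(N^d\geq n)>0$.

\begin{theorem}\label{t:static}
For each $d\geq1$ there is $\beta_0>0$ such that, if $v=0$ and $g(n)\leq\beta_0n^{-d}$ for all $n\geq1$, then the infection dies out almost surely for every $\lambda$.
\end{theorem}

The second model of \cite{GL} is Anisotropic Percolation with Random Range (APRR). Let $d\geq2$ and let $(N_x)_{x\in\Z^d}$ be independent copies of $N$. The oriented bonds $(x,x+n\vec e_1)$ with $1\leq n\leq N_x$ are open with probability $p$. The oriented bonds $(x,x+\vec e_i)$ with $2\leq i\leq d$ are open with probability $q$. Given the ranges, all bonds are independent. Let $\theta(p,q)$ be the probability that infinitely many vertices can be reached from $o$ by open paths, and let $q_c(p)=\sup\{q:\theta(p,q)=0\}$.

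By \cite[Theorem 1.3]{GL}, if $EN<\infty$ then $q_c(p)>0$ for all $p<1$. The vanishing of $q_c$ was obtained there when $\limsup_n ng(n)>0$. We prove the full converse.

\begin{theorem}\label{t:aprr}
If $EN=\infty$ and $p,q>0$, then $\theta(p,q)>0$, and this remains true for the range $N\wedge K$ when $K$ is large. Hence, for $0<p<1$, we have $q_c(p)>0$ if and only if $EN<\infty$.
\end{theorem}

For $q=0$ the model is one-dimensional. When $g(n)=1-e^{-\beta/n}$, it is known that $\theta(1,0)>0$ if and only if $\beta>1$; see \cite{GGJR} and \cite[Theorem 1.5]{GL}. For $p<1$, the critical value $\beta_c(p)$ was placed in $[1,1/p]$ by \cite[Theorem 1.6]{GL}. It does not in fact depend on $p$.

\begin{theorem}\label{t:line}
If $\liminf_n ng(n)>1$, then $\theta(p,0)>0$ for every $p>0$. In particular, if $g(n)=1-e^{-\beta/n}$ and $0<p\leq1$, then $\theta(p,0)>0$ if and only if $\beta>1$.
\end{theorem}

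\subsection{Related Works}

\noindent For a deterministic range, the relation $m\lambda_c\to1$ goes back to Bramson, Durrett and Swindle \cite{BDS}, who compared the process with a branching random walk. We use their strategy in Subsection~\ref{s:upper}. It suffices when a fixed fraction of $m$ comes from the largest scale needed for survival. The difficulty for general $N$ is that $m$ may be spread over many scales, each with a negligible share.

The last assertion of Theorem~\ref{t:infinite} belongs to the family of truncation questions. For unoriented percolation with independent bonds and non-summable weights, the question was settled by Hartarsky, Severo and Teixeira \cite{HST}. For oriented percolation and contact processes, see van Enter, de Lima and Valesin \cite{ELV}, Alves, Hil\'ario, de Lima and Valesin \cite{AHLV}, and, for summable rates, Bethuelsen and Namugera \cite{BN}. All these works concern independent bonds. Here the bonds leaving a vertex share one range, and dependence of this kind tends to hinder percolation, as shown by Kuulasmaa \cite{Ku}.

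Contact processes on independently updated bonds were studied by Linker and Remenik \cite{LR} and by Seiler and Sturm \cite{SS}. Extinction on static one-dimensional long-range graphs was proved by Jahnel, L\"uchtrath and M\"onch \cite{JLM} and by Gomes, Hil\'ario, de Lima and Mountford \cite{GHLM}. The former paper also obtains a finite-mean criterion for static unoriented graphs with random radii on the line.

The $d$-th moment also governs the existence of a subcritical phase in Boolean percolation, by work of Gou\'er\'e \cite{Go}. Our proof of Theorem~\ref{t:static} is a directed version of his recursion. The APRR with $p=1$ and $q=0$ is the firework process of Junior, Machado and Zuluaga \cite{JMZ}, and Theorem~\ref{t:line} is proved by comparison with that process. Comparison of space-time blocks with oriented percolation is classical, and it is also the basis of the survival proofs in \cite{GL}.

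\subsection{Outline of the paper}

\noindent Section~\ref{s:cpdr} treats the CPDR. Theorem~\ref{t:lower} is proved by counting paths in Subsection~\ref{s:lower}. Subsection~\ref{s:infinite} contains our main tool, Proposition~\ref{p:criterion}, and derives Theorem~\ref{t:infinite} from it. Theorems~\ref{t:upper} and~\ref{t:static} are proved in Subsections~\ref{s:upper} and~\ref{s:static}. Section~\ref{s:aprr} treats the APRR.

We write $x_1$ for the first coordinate of a vertex $x$, except in Subsection~\ref{s:lower}, where subscripts label the vertices of a path. The letters $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line.

\section{Contact processes with dynamical range}\label{s:cpdr}

\subsection{Proof of Theorem \ref{t:lower}}\label{s:lower}

\noindent We may assume $m<\infty$. Let $\lambda<1/(m+v^{-1})$, so that $\lambda<v$. We bound $|\zeta_t|$ by the number of infection paths from $(o,0)$ to time $t$. A given trajectory avoids all recoveries with probability $e^{-t}$. The Mecke formula for the infection times therefore gives
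\begin{equation}\label{e:paths}
E|\zeta_t|\leq e^{-t}\sum_{n\geq0}\lambda^n\int_{0<t_1<\dots<t_n<t}\ \sum_{x_1,\dots,x_n}
P\big(r_{x_{i-1}}(t_i)\geq|x_i-x_{i-1}|,\ \forall i\big)\,dt_1\cdots dt_n,
\end{equation}
where $x_0=o$ and $x_i\neq x_{i-1}$.

Put the jumps $i$ and $j$ in the same class if $x_{i-1}=x_{j-1}$ and this vertex has no update between $t_i$ and $t_j$. This defines a random partition of $\{1,\dots,n\}$. Given the update times, different classes use independent ranges, and classes at the same vertex span disjoint time intervals. For a class $b$, write $b^-=\min b$ and $b^+=\max b$. Keeping only the constraint on the last jump of each class, we bound the probability in \eqref{e:paths} by
\[
\sum_{\mathcal P}\ \prod_{b\in\mathcal P}\ind\{x_{i-1}=x_{b^+-1},\ \forall i\in b\}\;e^{-v(t_{b^+}-t_{b^-})}\;g(|x_{b^+}-x_{b^+-1}|),
\]
where $\mathcal P$ runs over all partitions of $\{1,\dots,n\}$.

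This expression is translation invariant, so we may fix $x_n$ instead of $x_0$ and choose $x_{n-1},\dots,x_0$ in that order. If $i$ is the last element of its class, the sum over $x_{i-1}$ contributes at most $m$. Otherwise $x_{i-1}$ is determined by the vertices already chosen. So the sum over vertices gives at most one factor $m$ per class. The exponential formula for set partitions now yields
\begin{align*}
E|\zeta_t|&\leq e^{-t}\exp\Big(m\sum_{k\geq1}\lambda^k\int_{0<s_1<\dots<s_k<t}e^{-v(s_k-s_1)}\,ds_1\cdots ds_k\Big)\\
&\leq\exp\Big(-t+mt\sum_{k\geq1}\lambda^kv^{1-k}\Big)=\exp\Big(-t+\frac{\lambda m t}{1-\lambda/v}\Big).
\end{align*}
Since $\lambda m<1-\lambda/v$, this tends to $0$, and the infection dies out. \qed

\subsection{Proof of Theorem \ref{t:infinite}}\label{s:infinite}

\noindent We build paths backwards in time. Suppose that a local path of duration of order $T$ exists with probability $\rho$, and give the scale $2^k$ a weight $\eps_k$ of order $\lambda2^{kd}g(2^k)$. If one large scale has weight at least a large multiple of $1/(\rho T)$, a block argument gives survival. If a group of large scales has that total weight, we can use it to multiply $T$ by $4$ while only halving $\rho$. The costs $1/(\rho T)$ of these improvements decrease geometrically. So when the total weight is large, the first alternative must eventually occur.

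\vspace{.3cm}
\noindent\textbf{Definitions and events.} We use a setting that covers both models. An \emph{oriented system} consists of i.i.d.\ marks $\omega(x,n)$, $(x,n)\in\Z^d\times\Z$, and of events
\[
(x,n)\xrightarrow{S}(y,n+1),\qquad S\subset\Z^d\text{ finite},\quad x,y\in S.
\]
These events are defined in a translation invariant way, are increasing in $S$, and satisfy the following two conditions for some $\kappa\in(0,1]$.
\begin{itemize}
\item[(A)] The event $(x,n)\xrightarrow{S}(y,n+1)$ depends only on the marks in $S\times\{n\}$.
\item[(B)] Suppose that $x_1<z_1$ for all $z\in S$. Fix the marks in $S\times\{n\}$, and suppose that $(z,n)\xrightarrow{S}(y,n+1)$ for some $z\in S$. Then the conditional probability of $(x,n)\xrightarrow{S\cup\{x\}}(y,n+1)$ is at least $\kappa\, g(\max_{z\in S}|z-x|)$.
\end{itemize}

A \emph{path in $S$ over $[s,t]$} is a sequence $(y^n)_{s\leq n\leq t}$ with $(y^n,n)\xrightarrow{S}(y^{n+1},n+1)$ for $s\leq n<t$. An \emph{$R$-path} is defined in the same way, except that each step may use its own set $S$, of diameter at most $R$. The system \emph{percolates} if, for some $R$, the probability of an $R$-path from $(o,0)$ to time $n$ is bounded away from $0$ uniformly in $n$. By translation invariance and a union bound, we may replace $o$ in this definition by a fixed finite set of starting points.

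Let $\ell$ and $T$ be positive integers and let $\rho\in(0,1]$. The triple $(\ell,T,\rho)$ is \emph{admissible} if, with probability at least $\rho$, there is a path in $B(o,\ell)$ over $[0,2T]$ that ends at $o$. Finally, set
\[
\eps_k=\kappa\,2^{kd}g(2^k),\qquad k\geq0 .
\]

\begin{proposition}\label{p:criterion}
There is $C_0=C_0(d)\geq1$ such that an oriented system percolates whenever some admissible triple satisfies
\begin{equation}\label{e:criterion}
\rho^2\,T\sum_{k:\,2^k\geq C_0\ell/\rho}\eps_k\geq C_0 .
\end{equation}
\end{proposition}

The basic step extends a given path by $T$ units into the past.

\begin{lemma}\label{l:link}
Let $(\ell,T,\rho)$ be admissible, let $y\in\Z^d$ and $s\in\Z$, and put $S=B(y,\ell)$. Let $D$ be a finite set with $x_1<y_1-2\ell$ for all $x\in D$. For $x\in D$, let $0\leq\pi_x\leq\kappa g(|x-y|+\ell)$, and assume $\Pi:=\sum_{x\in D}\pi_x>0$.

Fix all marks outside $\bigcup_{x\in D}B(x,\ell)\times[s-T,s+T)$, and suppose that they give a path $\gamma=(y^n)$ in $S$ over $[s,s+T]$. Say that $(x,n)\in D\times[s,s+T)$ \emph{extends} $\gamma$ if
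\begin{itemize}
\item[(i)] $(x,n)\xrightarrow{S\cup\{x\}}(y^{n+1},n+1)$, and
\item[(ii)] there is a path in $B(x,\ell)$ over $[s-T,n]$ that ends at $x$.
\end{itemize}
Then the conditional probability that no pair extends $\gamma$ is at most
\begin{equation}\label{e:link}
\frac1{\rho T\Pi}+\frac{2\,|B(o,2\ell)|\,\max_x\pi_x}{\rho\,\Pi}.
\end{equation}
\end{lemma}

\begin{proof}
Under the conditioning, event (i) depends only on $\omega(x,n)$, and by (B) its probability is at least $\pi_x$. Using an independent coin for each pair, choose a sub-event $F_{x,n}$ of probability exactly $\pi_x$. Let $U_{x,n}$ be event (ii). It depends only on the marks in $B(x,\ell)\times[s-T,n)$, and it has probability at least $\rho$. Let $X$ be the number of pairs for which $F_{x,n}\cap U_{x,n}$ occurs. Then $EX\geq\rho T\Pi$.

Consider distinct pairs $(x,n)$ and $(x',n')$ with $n'\leq n$. If $|x-x'|>2\ell$, their contributions to $X$ are independent. In all cases $F_{x,n}$ is independent of $F_{x',n'}\cap U_{x',n'}$, so the probability that both pairs contribute is at most $\pi_xP(F_{x',n'}\cap U_{x',n'})$. Consequently,
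\[
\operatorname{Var}X\leq EX\,\big(1+2T\,|B(o,2\ell)|\max_x\pi_x\big).
\]
Chebyshev's inequality gives \eqref{e:link}.
\end{proof}

\vspace{.2cm}
\noindent\textbf{The renormalization procedure.} A \emph{block} is a pair $(z,i)\in\Z\times\Z_+$ with $z+i$ even. Its \emph{level} is $i$, and its \emph{successors} are $(z+1,i+1)$ and $(z+3,i+1)$. The following form of the usual comparison will be applied twice.

\begin{lemma}\label{l:blocks}
For each integer $K\geq1$ there is $\delta_K>0$ with the following property. Let $\F_{n+1}\subset\F_n\subset\dots\subset\F_0$ be $\sigma$-fields. Suppose that each block of level $i\leq n$ is declared good or bad in an $\F_i$-measurable way. Call a block \emph{eligible} if it has level $n$, or if it has a lower level and a good successor. Suppose that, given $\F_{i+1}$, the states of the eligible blocks of level $i$ are $K$-dependent, and each is good with probability at least $1-\delta_K$. Then $(0,0)$ is good with probability at least $1/2$.
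\end{lemma}

\begin{proof}
Choose $p_0<1$ such that oriented site percolation on $\Z_+^2$ with density $p_0$ has percolation probability at least $1/2$; see \cite[Section 10]{Du}. By \cite{LSS}, for small enough $\delta_K$, every $K$-dependent $\{0,1\}$-valued sequence with marginals at least $1-\delta_K$ dominates an i.i.d.\ sequence of density $p_0$.

Call a block open unless it is eligible and bad. Applying the domination level by level, we see that the open blocks dominate independent site percolation of density $p_0$. On an open oriented path from $(0,0)$ to level $n$, every block is good, by downward induction on the level.
\end{proof}

\begin{lemma}\label{l:scales}
There is $C_1=C_1(d)\geq32$ such that the following holds. Let $(\ell,T,\rho)$ be admissible, and let $a\leq b$ be integers with $2^a\geq C_1\ell/\rho$.
\begin{itemize}
\item[(a)] If $\rho T\eps_a\geq C_1$, then the system percolates.
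\item[(b)] If $\rho T\sum_{k=a}^b\eps_k\geq C_1$, then $(2^{b+3},4T,\rho/2)$ is admissible.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $r=2^{a-4}$, so that $\ell\leq r/2$. Define
\[
Q_z=B(3rz\vec e_1,r),\qquad D_z=B(3rz\vec e_1,r/2).
\]
The block $(z,i)$ owns the marks in $Q_z\times[iT,(i+2)T)$. Distinct blocks own disjoint sets of marks. Fix $n$, and let $\F_i$ be generated by the marks owned by the levels $i,\dots,n$. Each good block $(z,i)$ will carry a path over $[iT,(i+1)T]$ in a ball $B(y,\ell)$ with $y\in D_z$. Here and below, choices are made by fixed rules.

A block of level $n$ is good if such a path exists. At least $r/(3\ell)\geq C_1/(48\rho)$ of the available balls are pairwise disjoint. So the block is bad with probability at most $e^{-C_1/48}$.

For an eligible block $(z,i)$ with $i<n$, choose a good successor, with path $\gamma$ in $B(y,\ell)$. Every $x\in D_z$ satisfies
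\[
y_1-x_1\geq2r>2\ell,\qquad |x-y|+\ell\leq11r\leq2^a .
\]
Apply Lemma~\ref{l:link} with $s=(i+1)T$, $D=D_z$ and $\pi_x=\kappa g(2^a)$. Declare the block good if some pair extends $\gamma$, and let it carry the restriction to $[iT,(i+1)T]$ of the path in (ii). Since $|D_z|\geq c2^{ad}$, we have $\Pi\geq c\eps_a$. The failure probability is therefore at most
\begin{equation}\label{e:fail}
\frac{C}{C_1}+\frac{C(\ell2^{-a})^d}{\rho}\leq\frac{2C}{C_1}.
\end{equation}
Blocks that are not eligible are bad.

Given $\F_{i+1}$, the state of a block of level $i$ depends only on the marks it owns. Thus Lemma~\ref{l:blocks} applies with $K=1$ when $C_1$ is large. If $(0,0)$ is good, the successive extensions form a $2^a$-path from $Q_0\times\{0\}$ to time $(n+1)T$. As $n$ is arbitrary, the system percolates.

\smallskip
(b) For a vertex $y$, let
\[
D(y)=\bigcup_{k=a}^bB(y-2^{k-1}\vec e_1,2^{k-3}),
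\]
and put $\pi_x=\kappa g(2^k)$ on the $k$-th ball. These balls are disjoint. For $x$ in the $k$-th one, we have $y_1-x_1\geq3\cdot2^{k-3}>2\ell$ and $|x-y|+\ell\leq2^k$. Moreover,
\[
\Pi\geq c\sum_{k=a}^b\eps_k,\qquad\max_x\pi_x=2^{-ad}\eps_a\leq2^{-ad}\sum_{k=a}^b\eps_k .
\]
So \eqref{e:link} is again bounded as in \eqref{e:fail}, and it is at most $1/14$ when $C_1$ is large.

With probability at least $\rho$ there is a path in $B(o,\ell)$ over $[7T,8T]$ that ends at $o$. We try to extend it seven times, with $s=7T,6T,\dots,T$. Suppose that the current path lies in $B(y,\ell)$. Examine the pairs $(x,n)$ with $x\in D(y)$ in order of decreasing $x_1$, and stop at the first one that extends it. The new current path is the restriction to $[s-T,s]$ of a path as in (ii), and the new centre is $x$.

Because of the order of examination, the event that the choices made so far take given values, with last centre $x$, depends only on marks at vertices $z$ with $z_1\geq x_1-\ell$. Every $x'\in D(x)$ satisfies $x'_1+\ell<x_1-\ell$. Thus the marks left random in the next application of Lemma~\ref{l:link} are independent of this event, and the next extension succeeds with conditional probability at least $13/14$.

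The whole construction succeeds with probability at least $\rho(13/14)^7\geq\rho/2$. It then produces a path over $[0,8T]$ that ends at $o$ and lies in $B(o,7\cdot2^b+\ell)\subset B(o,2^{b+3})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:criterion}]
Suppose that $(\ell,T,\rho)$ is admissible and that the system does not percolate. Set
\[
T_j=4^jT,\qquad\rho_j=2^{-j}\rho,\qquad w_j=\frac{C_1}{\rho_jT_j}=2^{-j}\frac{C_1}{\rho T},\qquad\ell_0=\ell .
\]
Given an admissible triple $(\ell_j,T_j,\rho_j)$, let $a_j$ be the least integer with $2^{a_j}\geq C_1\ell_j/\rho_j$. By Lemma~\ref{l:scales}(a),
\begin{equation}\label{e:small}
\eps_k<w_j\qquad\text{for all }k\geq a_j .
\end{equation}
If $\sum_{k\geq a_j}\eps_k\leq w_j$, we stop. Otherwise, let $b_j\geq a_j$ be the least integer with $\sum_{k=a_j}^{b_j}\eps_k\geq w_j$, and set $\ell_{j+1}=2^{b_j+3}$. By Lemma~\ref{l:scales}(b), the triple $(\ell_{j+1},T_{j+1},\rho_{j+1})$ is admissible. Also,
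\[
0<a_{j+1}-b_j\leq5+j+\log_2(C_1/\rho).
\]
The minimality of $b_j$ and \eqref{e:small} give
\[
\sum_{a_j\leq k<a_{j+1}}\eps_k\leq w_j\big(6+j+\log_2(C_1/\rho)\big).
\]
Whether or not the procedure stops, summation over $j$ yields
\[
\sum_{k\geq a_0}\eps_k\leq\frac{C_1}{\rho T}\big(14+2\log_2(C_1/\rho)\big)<\frac{C_0}{\rho^2T}
\]
for a suitable $C_0=C_0(d)\geq C_1$. Hence \eqref{e:criterion} fails.
\end{proof}

\vspace{.2cm}
\noindent\textbf{Application to the CPDR and conclusion.} Extend the Poisson processes to negative times, and fix $\tau\geq1$. For $t\in[n\tau,(n+1)\tau)$, define the \emph{reset range}
\[
\tilde r_x(t)=\begin{cases}r_x(t),&\text{if }\T_x\cap[n\tau,t]\neq\emptyset,\\0,&\text{otherwise.}\end{cases}
\]
The mark $\omega(x,n)$ records the points of $\R_x$, $\T_x$ and $(\I_{x,y})_y$ in $[n\tau,(n+1)\tau)$, relative to $n\tau$, together with the ranges drawn at those updates. These marks are i.i.d. Write $(x,n)\xrightarrow{S}(y,n+1)$ if there is an infection path for the reset ranges from $(x,n\tau)$ to $(y,(n+1)\tau)$ inside $S$. Condition (A) is clear.

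To check (B), take $n=0$ and choose such an infection path $\gamma(\cdot)$ in $S$ ending at $y$. Consider the following requirements on the mark of $x$:
\begin{itemize}
\item $x$ has no recovery in $[0,1]$;
\item $x$ has an update in $[0,\frac12]$ and none in $(\frac12,1]$;
\item the resulting range is at least $\max_{z\in S}|z-x|$;
\item some $t\in(\frac12,1)$ belongs to $\I_{x,\gamma(t)}$.
\end{itemize}
When they hold, a path from $(x,0)$ can jump onto $\gamma$ and follow it. Therefore (B) holds with
\begin{equation}\label{e:kappa}
\kappa=e^{-1}(1-e^{-v/2})\,e^{-v/2}\,(1-e^{-\lambda/2}).
\end{equation}
Since $\tilde r\leq r$, and an $R$-path uses only jumps of length at most $R$, percolation of this system implies survival of the CPDR with range $N\wedge R$ for some integer $R$.

The shell $\{2^k<|x|\leq2^{k+1}\}$ has at most $5^d2^{kd}$ vertices. Hence, for every $a\geq0$,
\begin{equation}\label{e:shells}
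\sum_{k\geq a}\eps_k\geq5^{-d}\kappa\sum_{|x|>2^a}g(|x|).
\end{equation}
Now take $\tau=1$. A path that stays at $o$ shows that $(1,1,e^{-2})$ is admissible. If $E[N^d]=\infty$, the right side of \eqref{e:shells} is infinite for every $a$. Proposition~\ref{p:criterion} then proves the theorem. \qed

\subsection{Proof of Theorem \ref{t:upper}}\label{s:upper}

\noindent Fix $\eta\in(0,1]$ and let $\lambda=(1+3\eta)/m$. It suffices to prove survival when $\lambda$ is smaller than a constant depending only on $d,v,\eta$. All the auxiliary constants chosen in this subsection depend only on these three parameters. We assume $\lambda\leq1$.

Let $L$ be the least integer such that
\[
\alpha:=\lambda\sum_{0<|x|\leq L}g(|x|)\geq1+\eta .
\]
Then
\begin{equation}\label{e:L}
1+\eta\leq\alpha\leq4,\qquad\lambda\sum_{|x|\geq L}g(|x|)\geq2\eta,\qquad(2L+1)^d\geq1/\lambda .
\end{equation}
In particular, $L$ is large when $\lambda$ is small. We use the oriented system of Subsection~\ref{s:infinite}, with $\tau\geq1$ chosen so that
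\[
(1+\eta)(\tau-1/v)\geq(1+\eta/2)\tau .
\]

\vspace{.2cm}
\noindent\textbf{A backward branching random walk.} For $t\in[n\tau,(n+1)\tau)$, put $\varphi(t)=1-e^{-v(t-n\tau)}$. Then $P(\tilde r_x(t)\geq u)=\varphi(t)g(u)$ for $u\geq1$.

Given a positive integer $h$, consider a branching random walk running backwards from time $h\tau$ to time $0$. Particles die at rate $1$. At time $t$, a particle at $y$ gives birth at $x$ at rate $\lambda\varphi(t)g(|x-y|)$, for $0<|x-y|\leq L$. Its total birth rate is $\alpha\varphi(t)$. Since $\int_0^\tau\varphi\geq\tau-1/v$,
\begin{equation}\label{e:Lambda}
(1+\eta/2)h\tau\leq\Lambda:=\alpha\int_0^{h\tau}\varphi(t)\,dt\leq4h\tau .
\end{equation}
Start with $M$ particles, and let $Z$ be the total number of particles ever present. Comparison with a Yule process of rate $4$ gives
\begin{equation}\label{e:Yule}
EZ\leq Me^{4h\tau},\qquad E[Z^2]\leq2M^2e^{8h\tau}.
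\end{equation}

\begin{lemma}\label{l:coupling}
Start the walk from $M$ distinct vertices. It can be coupled with the marks so that the following holds outside an event of probability at most $4\lambda h\tau M^2e^{8h\tau}$. All particles ever present occupy distinct vertices. Moreover, the ancestral line of each particle alive at time $0$, read forward in time, is an infection path for the reset ranges.
\end{lemma}

\begin{proof}
Realize the births as follows. A living particle at $y$ sends proposals at rate $\lambda$ to each $x$ with $0<|x-y|\leq L$. A proposal at time $t$ is accepted with probability $\varphi(t)g(|x-y|)$, and it then creates a particle at $x$. Call a vertex \emph{used} if it is an initial vertex or has already received a proposal.

Until a proposal to a used vertex is accepted, we can generate the walk by exploring the marks backwards in time. Deaths at $y$ are read from $\R_y$. Proposals from $y$ to an unused vertex $x$ are read from $\I_{x,y}$, and they are accepted when $\tilde r_x(t)\geq|x-y|$. This gives the correct rates, because the range process of an unused vertex, its recoveries and its incoming infection times have not been examined. Proposals to used vertices are generated with independent randomness.

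If no proposal to a used vertex is accepted, both conclusions hold. An accepted proposal of this kind requires one of two events.

The first is a birth at a vertex that has already carried a particle. Such births occur at rate at most $\lambda$ times the square of the number of particles so far. So this event has probability at most $\lambda h\tau E[Z^2]$.

The second is a rejected proposal to a vertex that carries a particle at some time. Given the branching random walk, the rejected proposals form Poisson processes of rate at most $\lambda$ for each living particle and each target. So this event also has probability at most $\lambda h\tau E[Z^2]$. Now apply \eqref{e:Yule}.
\end{proof}

\vspace{.2cm}
\noindent\textbf{Choice of constants.} Observed at multiples of $\tau$, the number of living particles is a Galton--Watson process. By \eqref{e:Lambda} its mean is at least $e^{\eta\tau/2}>1$. By monotonicity in $\alpha$, there is $\rho=\rho(v,\eta)>0$ such that, from one particle, the walk is alive at time $0$ with probability at least $3\rho$, for every $h$.

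By \eqref{e:kappa}, there is $c_*=c_*(d,v)>0$ with $5^{-d}\kappa\geq c_*\lambda$. Choose an integer $T$ with $c_*\eta\rho^2T\geq C_0$, and set
\[
J=\lceil e^{8T\tau}/\rho\rceil,\qquad K=2C_0J/\rho,\qquad\delta_*=\eta(3K)^{-d}.
\]
We distinguish two cases, according to the weight of the scale $L$.

\vspace{.3cm}
\noindent\textbf{First case: $\lambda L^dg(L)<\delta_*$.} Run the walk from one particle at $o$, with $h=2T$. By \eqref{e:Yule}, $P(Z>J)\leq\rho$. On $\{Z\leq J\}$, all particles lie in $B(o,JL)$. For small $\lambda$, the error in Lemma~\ref{l:coupling} is at most $\rho$. Therefore $(JL,T,\rho)$ is admissible.

Since $g$ is non-increasing,
\[
\lambda\sum_{L\leq|x|\leq KL}g(|x|)\leq\lambda g(L)(3KL)^d<\eta .
\]
By \eqref{e:L}, it follows that $\lambda\sum_{|x|>KL}g(|x|)\geq\eta$. The least integer $a$ with $2^a\geq C_0JL/\rho$ satisfies $2^a\leq KL$. So \eqref{e:shells} gives $\sum_{k\geq a}\eps_k\geq c_*\eta$. By the choice of $T$, Proposition~\ref{p:criterion} applies, and the process survives.

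\vspace{.3cm}
\noindent\textbf{Second case: $\lambda L^dg(L)\geq\delta_*$.} We now run a block construction directly at scale $L$, in the manner of \cite{BDS}. Assume $L\geq12$, and put
\[
r=\lfloor L/12\rfloor\geq L/24,\qquad Q_z=B(3rz\vec e_1,r).
\]
Let $(W_j)$ be the symmetric random walk started at $o$ with step distribution $\lambda g(|x|)/\alpha$ on $\{0<|x|\leq L\}$. Each of these steps has probability at least $\delta_*/(4L^d)$. We claim that, for $y\in Q_{z+1}\cup Q_{z+3}$ and odd $j\geq3$,
\begin{equation}\label{e:walk}
P(y+W_j\in Q_z)\geq c\,\delta_*\,j^{-d}.
\end{equation}

Write $j=2i+1$. The ball $B(o,iL)$ can be partitioned into at most $Ci^d$ sets of diameter at most $r$. By the Cauchy--Schwarz inequality, two independent copies of $W_i$ fall in the same set with probability at least $ci^{-d}$. By symmetry their difference has the law of $W_{2i}$, so $P(|W_{2i}|\leq r)\geq ci^{-d}$. On this event, every vertex of $Q_z$ is within distance $12r\leq L$ of $y+W_{2i}$. The last step then lands in $Q_z$ with probability at least $(|Q_z|-1)\delta_*/(4L^d)\geq c\delta_*$. This proves \eqref{e:walk}.

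Take $h$ large, and let $j$ be the odd integer in $(\Lambda-2,\Lambda]$. Start the branching random walk from one particle at $y$ as above. Let $Y$ count the particles of generation $j$ that are alive at time $0$ and lie in $Q_z$. Integration over the $j$ birth times gives
\[
EY=e^{-h\tau}\frac{\Lambda^j}{j!}\,P(y+W_j\in Q_z)\geq c\,\delta_*\,e^{\eta h\tau/2}(4h\tau)^{-d-1/2}.
\]
Here we used \eqref{e:Lambda}, \eqref{e:walk} and $\Lambda^j/j!\geq e^{\Lambda-3}/\sqrt j$. Fix $h$ so that the right side is at least $2$. The ancestral lines counted by $Y$ lie in
\[
\widehat Q_z=B\big(3rz\vec e_1,(4h\tau+1)L\big).
\]
The sets $\widehat Q_z$ and $\widehat Q_{z'}$ are disjoint when $|z-z'|>K':=\lceil16(4h\tau+1)\rceil$.

Let $\delta=\delta_{K'}$ be given by Lemma~\ref{l:blocks}, and choose an integer $M\geq4e^{8h\tau}/\delta$. By \eqref{e:Yule} and Chebyshev's inequality, $M$ independent particles started in $Q_{z+1}\cup Q_{z+3}$ yield a total count of at least $M$ with probability at least $1-\delta/2$. Take $\lambda$ so small that $|Q_0|\geq M$ and the error in Lemma~\ref{l:coupling} is at most $\delta/2$. We obtain the following statement.
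\begin{quote}
$(*)$ If $A\subset Q_{z+1}\cup Q_{z+3}$ and $|A|=M$, then with probability at least $1-\delta$ there are $M$ distinct vertices of $Q_z$, each joined to $A$ by a path in $\widehat Q_z$ over $[0,h]$.
\end{quote}

Fix $n$. Declare every block $(z,n)$ good, and let it carry any $M$ vertices of $Q_z$. For an eligible block $(z,i)$ with $i<n$, let $A$ be the set carried by one of its good successors. Declare the block good if the event in $(*)$ occurs over $[ih,(i+1)h]$, and let it carry $M$ of the resulting vertices. Blocks that are not eligible are bad.

Let $\F_i$ be generated by the marks of the steps from $ih$ onwards. Given $\F_{i+1}$, the state of $(z,i)$ depends only on the marks in $\widehat Q_z\times[ih,(i+1)h)$. Lemma~\ref{l:blocks} therefore applies. With probability at least $1/2$, there is an $R$-path from $Q_0\times\{0\}$ to time $nh$, where $R$ is the diameter of $\widehat Q_0$. The system percolates, and the process survives in this case too. \qed

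\subsection{Proof of Theorem \ref{t:static}}\label{s:static}

\noindent Draw an arrow from $x$ to $y$ when $0<|x-y|\leq r_x(0)$. Let $G(x,R)$ be the event that a directed path joins $B(x,R)$ to the complement of $B(x,3R)$. Stopping the path at its first exit shows that this event depends only on the ranges in $B(x,3R)$. Put $f(R)=P(G(o,R))$.

For an integer $R\geq1$, cover $B(o,30R)$ by at most $C$ balls of radius $R$. Suppose that $G(o,10R)$ occurs and that all ranges in $B(o,30R)$ are smaller than $R$. The path starts in $B(o,10R)$ and visits a vertex $w$ with $22R<|w|\leq23R$ before it leaves $B(o,30R)$. Let $B(x,R)$ and $B(x',R)$ be balls of the cover containing its starting point and $w$, respectively. Then $B(x,3R)$ and $B(x',3R)$ are disjoint subsets of $B(o,30R)$, and both $G(x,R)$ and $G(x',R)$ occur.

Using independence and $|B(o,30R)|\,g(R)\leq C\beta_0$, we obtain, for some $C_2=C_2(d)\geq1$,
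\[
f(10R)\leq C_2\big(f(R)^2+\beta_0\big),\qquad f(1)\leq C_2\beta_0 .
\]
With $\beta_0=1/(4C_2^2)$, induction gives $f(10^j)\leq1/(2C_2)\leq1/2$ for all $j$.

If some vertex reaches infinitely many others, then $G(o,10^j)$ occurs for all large $j$. So the existence of such a vertex has probability at most $1/2$, and by ergodicity it has probability $0$. The infection is thus almost surely confined to a finite set determined by the ranges, where it dies out for every $\lambda$. \qed

\section{Anisotropic percolation with random range}\label{s:aprr}

\subsection{Proof of Theorem \ref{t:aprr}}

\noindent It is enough to work in the plane spanned by $\vec e_1$ and $\vec e_2$. We view this plane as an oriented system with one space dimension, taking the second coordinate as time.

The mark $\omega(x,n)$ consists of $N_{(x,n)}$ and the states of the bonds leaving $(x,n)$. Write $(x,n)\xrightarrow{S}(y,n+1)$ if there is an open horizontal path, possibly of length zero, from $(x,n)$ to $(y,n)$ inside $S\times\{n\}$, and the vertical bond leaving $(y,n)$ is open. Condition (A) holds.

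In the situation of (B), the bond from $(x,n)$ to $(z,n)$ is present and open with probability $p\,g(z-x)$, independently of the marks in $S\times\{n\}$. So (B) holds with $\kappa=p$.

Two consecutive vertical bonds show that $(1,1,q^2)$ is admissible. If $EN=\infty$, then $\sum_k2^kg(2^k)=\infty$, and Proposition~\ref{p:criterion} applies. Hence there is an integer $R$ such that, with positive probability, the origin reaches every row $n\geq0$ using bonds of length at most $R$. This proves the first assertion. The second follows from it and \cite[Theorem 1.3]{GL}. \qed

\subsection{Proof of Theorem \ref{t:line}}

\noindent The point is that short bonds restore almost all the density lost to closed long bonds.

Split the positive integers into intervals $J_b=((b-1)L,bL]$, $b\geq1$. Suppose that each vertex of $J_b$ is declared a \emph{seed} independently with probability $p$. Let $S_b$ consist of the seeds and the vertices reached from them by open paths inside $J_b$. The $i$-th vertex of $J_b$ belongs to $S_b$ whenever an earlier seed has an open bond to it. So it lies outside $S_b$ with probability at most
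\[
\prod_{j=1}^{i-1}\big(1-p^2g(j)\big).
\]
This tends to $0$ as $i\to\infty$, because $\sum_jg(j)=\infty$. Hence $E|S_b|/L\to1$ as $L\to\infty$. Fix $L$ such that
\[
\frac{E|S_b|}{L}\,\liminf_{n\to\infty}ng(n)>1 .
\]

Let $M_b$ be the largest $n\geq1$ such that some $x\in S_b$ has $N_x\geq(n+1)L$, with $M_b=0$ if there is none. The event $\{x\in S_b\}$ is independent of $N_x$, because the bonds point to the right. By the Bonferroni inequality,
\[
P(M_b\geq n)\geq E|S_b|\,g((n+1)L)-L^2g((n+1)L)^2,\qquad n\geq1 .
\]
Since $g(n)\to0$, there is $\beta'>1$ with $P(M_b\geq n)\geq\beta'/n$ for all large $n$.

We now choose the seeds successively for $b=1,2,\dots$. Call $J_b$ \emph{covered} if some $u\in\{o\}\cup S_1\cup\dots\cup S_{b-1}$ has $u+N_u\geq bL$. In that case take the first such $u$, and let the seeds be the endpoints in $J_b$ of the open bonds from $u$. Otherwise choose the seeds with independent coins. At this stage, neither the ranges in $J_b$ nor the bonds ending in $J_b$ have been examined. So the variables $M_b$ are i.i.d., have the law considered above, and are independent of $N_o$.

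If $M_k\geq b-k$ for some $1\leq k<b$, then $J_b$ is covered. The probability that there is no such $k$ equals
\[
\prod_{n=1}^{b-1}P(M_1<n)=O(b^{-\beta'}).
\]
Choose $b_0$ so that the sum of these probabilities over $b>b_0$ is less than $1$. The event $\{N_o\geq b_0L\}$ has positive probability and is independent of $(M_b)$. Thus, with positive probability, every interval is covered.

On that event, induction on $b$ shows that every vertex of $\bigcup_bS_b$ is reached from $o$. This union is infinite, since all ranges are finite. Therefore $\theta(p,0)>0$.

For $g(n)=1-e^{-\beta/n}$ we have $ng(n)\to\beta$, which settles the case $\beta>1$. For $\beta\leq1$, monotonicity and \cite{GGJR} give $\theta(p,0)\leq\theta(1,0)=0$. \qed

\end{document}
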